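\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title[Smoothness in exotic Springer fibers]
{On the smoothness of the components\\of exotic Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $x$ be a self-adjoint nilpotent endomorphism of a symplectic space $\C^{2n}$ and let $v\in\C^{2n}$. The $x$-stable isotropic flags whose Lagrangian contains $v$ form Kato's exotic Springer fiber. Up to isomorphism it depends only on a bipartition of $n$. Its irreducible components were known to be smooth when each of the two partitions has at most one row. We determine all the bipartitions for which every component is smooth. They form four infinite families and one sporadic case, and they are characterized by six minimal forbidden bipartitions. Each of the remaining fibers has a component which is not even rationally smooth. We also show that every exotic Springer fiber has at least one smooth component.
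\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $(V,\omega)$ be a complex symplectic space of dimension $2n$. An \emph{exotic pair} $(v,x)$ consists of a vector $v\in V$ and a nilpotent $x\in\mathrm{End}(V)$ with $\omega(xy,z)=\omega(y,xz)$ for all $y,z\in V$. By an isotropic flag we mean a chain $F=(F_1\subset\ldots\subset F_n)$ of isotropic subspaces with $\dim F_i=i$. The projective variety
\[\cE_{v,x}=\{F\mbox{ isotropic flag}:\ v\in F_n,\ \ xF_i\subset F_i\mbox{ for all }i\}\]
is the \emph{exotic Springer fiber} over $(v,x)$. S. Kato \cite{Kato} introduced these varieties in order to classify the simple modules of affine Hecke algebras of type $C$ with unequal parameters. Their top homology groups afford each irreducible representation of the Weyl group of type $C_n$ exactly once. The problem addressed here is to decide for which pairs $(v,x)$ all the irreducible components of $\cE_{v,x}$ are smooth.

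For the ordinary Springer fibers of $GL_n$, the answer was found in several steps. J.A. Vargas \cite{Vargas} and F. Fung \cite{Fung} obtained smoothness for Jordan forms of hook type and of two-row type. L. Fresse and A. Melnikov \cite{FM} showed that the only other Jordan forms without singular components are $(a,b,1)$ and $(2,2,2)$. Individual components have been studied too. For instance, L. Fresse \cite{Fresse} characterized the singular Bala-Carter components by forbidden configurations.

Much less is known in the exotic setting. V. Nandakumar, D. Rosso and N. Saunders \cite{NRS} gave an explicit parameterization of the components by standard bitableaux. N. Saunders and A. Wilbert \cite{SW} described the components for one-row bipartitions, where they are iterated $\PP^1$-bundles. To our knowledge, the exotic counterpart of the classification in \cite{FM} has remained open.

\smallskip

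We prove two results.

1) We give this classification. Besides the one-row case, there are three infinite families and one isolated bipartition for which all components are smooth. In every other case, some component fails to be rationally smooth. As in \cite{Fresse,FM}, singularities are propagated from a few minimal configurations by an inductive argument. Here there are six such configurations, and in each of them we exhibit a determinantal singularity.

2) We construct, in every exotic Springer fiber, a component which is an iterated bundle of projective homogeneous spaces. So no fiber has only singular components.

\section{Background and main results}

\subsection{Components of exotic Springer fibers}

\subsubsection{The type of a pair}
\label{type}

A bipartition $(\mu;\nu)$ of $n$ is a pair of partitions with $|\mu|+|\nu|=n$. We attach to it the partitions $\lambda$ and $\rho$ given by
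\[\lambda_i=\mu_i+\nu_i,\qquad \rho_i=\nu_i+\mu_{i+1}.\]
They determine $(\mu;\nu)$, since $\mu_1=|\lambda|-|\rho|$, $\nu_i=\lambda_i-\mu_i$ and $\mu_{i+1}=\rho_i-\nu_i$.

Let $U$ have basis $u_{i,j}$ ($1\leq j\leq\lambda_i$), and put $u_{i,0}=0$. Equip $V=U\oplus U^*$ with its natural symplectic form. Let $x$ act on $U$ by $xu_{i,j}=u_{i,j-1}$ and on $U^*$ by the transposed map, and let $v=\sum_iu_{i,\mu_i}$. We call this pair the \emph{normal form} of type $(\mu;\nu)$. The following facts are in \cite{Kato} and \cite[\S 2 and \S 6]{AH}.

\begin{itemize}
\item[(A)] Every exotic pair is isomorphic to exactly one normal form, and its stabilizer in $Sp(V)$ is connected.
\item[(B)] For a pair of type $(\mu;\nu)$, the subspace $W=\C[x]v$ is isotropic of dimension $\mu_1$. The Jordan type of $x$ is $(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\ldots)$ on $V$, and $(\rho_1,\rho_1,\rho_2,\rho_2,\ldots)$ on $W^\perp/W$.
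\end{itemize}

We will always identify the type of a pair through (B). We write $\cE(\mu;\nu)$, or just $\cE$, for the fiber over a pair of type $(\mu;\nu)$. Every $F\in\cE$ satisfies $W\subset F_n\subset W^\perp$, and $xF_i\subset F_{i-1}$, where $F_0=0$. The unique $x$-stable subspace of $W$ of dimension $j$ is denoted by $W_j$.

\subsubsection{Standard bitableaux}
\label{components}

A standard bitableau of shape $(\mu;\nu)$ is a filling of the two Young diagrams by $1,\ldots,n$, each used once, which increases along rows and columns. For $F\in\cE$, the pair $(v,x)$ induces an exotic pair on each $F_i^\perp/F_i$. The main theorem of \cite{NRS} gives:

\begin{itemize}
\item[(C)] Every component of $\cE(\mu;\nu)$ has dimension
\[b(\mu;\nu)=\sum_i(2i-2)\mu_i+\sum_i(2i-1)\nu_i.\]
The components are in bijection with the standard bitableaux $T$ of shape $(\mu;\nu)$. For a general flag in the component of $T$, the type of the pair induced on $F_i^\perp/F_i$ is the shape formed by the entries $1,\ldots,n-i$ of $T$.
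\end{itemize}

\subsection{The classification}
\label{classification}

We say that $(\mu;\nu)$ \emph{contains} $(\mu';\nu')$ if $\mu_i\geq\mu'_i$ and $\nu_i\geq\nu'_i$ for all $i$. A variety is \emph{rationally smooth} if it is a rational homology manifold.

\begin{theorem}
\label{main}
For a bipartition $(\mu;\nu)$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] Every irreducible component of $\cE(\mu;\nu)$ is smooth.
\item[(ii)] Every irreducible component of $\cE(\mu;\nu)$ is rationally smooth.
\item[(iii)] $(\mu;\nu)$ contains none of the six bipartitions
\begin{equation}
\label{six}
\begin{array}{lll}
(\emptyset;(2,1)), & ((1,1,1);(1)),\quad & ((1,1);(1,1)),\\[1mm]
((2,2);\emptyset),\quad & ((1,1);(3)), & ((2,1);(2)).
\end{array}
\end{equation}
\item[(iv)] $(\mu;\nu)$ is one of the following:
\begin{itemize}
\item[1)] $((a);(c))$ with $a,c\geq0$;
\item[2)] $((a);(1^k))$ with $a\geq0$, $k\geq2$;
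\item[3)] $((a,1^k);\emptyset)$ with $a,k\geq1$;
\item[4)] $((a,1);(1))$ with $a\geq1$;
\item[5)] $((1,1);(2))$.
\end{itemize}
\end{itemize}
\end{theorem}

For $n\geq3$, the cases 1)--4) account for $n+1$, $n-1$, $n-1$ and $1$ bipartitions of $n$ respectively. Hence:

\begin{corollary}
Singular components occur if and only if $n\geq3$. The number of orbits of exotic pairs whose fiber has only smooth components is $13$ for $n=4$, and $3n$ for every other $n\geq3$.
\end{corollary}

\subsection{A smooth component in every fiber}

Fiber bundles are understood to be locally trivial in the \'etale topology. A point is an \emph{iterated bundle of homogeneous spaces}. So is, inductively, any fiber bundle over a projective homogeneous space of a reductive group whose fiber is such an iterated bundle. These varieties are smooth.

\begin{theorem}
\label{existence}
Every exotic Springer fiber has an irreducible component which is an iterated bundle of homogeneous spaces.
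\end{theorem}

\subsection{Outline}
\label{outline}

In Theorem \ref{main}, the implication (i)$\Rightarrow$(ii) is clear, and (iii)$\Rightarrow$(iv) is elementary. Indeed, under (iii), $\nu$ is a row or a column and $\mu$ is a hook, each possibly empty. If $\mu$ has at most one row or if $\nu=\emptyset$, we are in one of the cases 1)--3). Otherwise, avoiding $((1,1,1);(1))$ and $((1,1);(1,1))$ forces $(\mu;\nu)=((a,1);(c))$. The last two bipartitions of (\ref{six}) then leave only $c=1$ and $(a,c)=(1,2)$.

Section \ref{inductive} contains the inductive argument, and models of some fibers which do not involve the symplectic form. We prove (ii)$\Rightarrow$(iii) in section \ref{singular} and (iv)$\Rightarrow$(i) in section \ref{smooth}. Theorem \ref{existence} is proved in section \ref{bundles}.

\subsubsection*{Notation and conventions.}
All varieties are reduced. Angle brackets denote linear spans, and $x^{-1}S$ is the preimage of a subspace $S$. The word ``stable'' means $x$-stable. Three observations will be used without further comment.

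First, if $S\subset S'$ and $xS'\subset S$, then every subspace between $S$ and $S'$ is stable. When we describe a family of flags and call some terms \emph{free}, they are arbitrary subject to the inclusions with the prescribed terms, and their stability follows from this remark.

Second, an irreducible locally closed subset of $\cE(\mu;\nu)$ of dimension $b(\mu;\nu)$ is an open subset of a component.

Third, if $\cE$ is a finite union of smooth closed subvarieties, then each of its components is a connected component of one of them, hence is smooth.

\section{Induction and linear models}
\label{inductive}

\subsection{Passing to a subquotient}

Fix a pair $(v,x)$ of type $(\mu;\nu)$.

\begin{proposition}
\label{bundle}
Let $\Lambda$ be a smooth irreducible locally closed variety of partial flags $F_1\subset\ldots\subset F_d$, made of stable isotropic subspaces of $v^\perp$ with $\dim F_i=i$. Suppose that the pair induced on $F_d^\perp/F_d$ has the same type $(\mu';\nu')$ at all points of $\Lambda$. Let $\cE_\Lambda\subset\cE$ be the set of flags whose first $d$ terms form a point of $\Lambda$.

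Then, for every component $\cK'$ of $\cE(\mu';\nu')$, there is an irreducible closed subset $Y\subset\cE_\Lambda$ which is a fiber bundle over $\Lambda$ with fiber $\cK'$.
\end{proposition}

\begin{proof}
Choose a pair $(v',x')$ of type $(\mu';\nu')$ on a space $V'$. Let $Z$ be its stabilizer in $G=Sp(V')$. Let $S\to\Lambda$ be the space of symplectic isomorphisms $V'\to F_d^\perp/F_d$ carrying $(v',x')$ to the induced pair. Over an open subset of $\Lambda$ where the symplectic bundle $F_d^\perp/F_d$ is trivialized, the induced pair is a morphism to the orbit $G/Z$, and $S$ is the pull-back of $G\to G/Z$. So $S$ is a principal $Z$-bundle, and $\cE_\Lambda=S\times^Z\cE_{v',x'}$. By (A), the group $Z$ is connected. Hence $S$ is irreducible and $Z$ preserves $\cK'$. Take $Y=S\times^Z\cK'$.
\end{proof}

The next statement is the exotic analogue of \cite[Theorem 2.1]{FM}.

\begin{corollary}
\label{monotone}
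Suppose that $(\mu;\nu)$ contains $(\mu';\nu')$. If $\cE(\mu';\nu')$ has a component which is not rationally smooth, then so does $\cE(\mu;\nu)$.
\end{corollary}

\begin{proof}
We may assume that the two bipartitions differ by one box. Let $\Lambda_0$ be the set of lines $F_1\subset\ker x\cap v^\perp$ for which the pair induced on $F_1^\perp/F_1$ has type $(\mu';\nu')$. Locally it is the preimage of an orbit, so it is locally closed. Apply (C) to a standard bitableau with $n$ in the extra box. It shows that the preimage of $\Lambda_0$ in $\cE$ has dimension $b(\mu;\nu)$. The fibers over $\Lambda_0$ are isomorphic to $\cE(\mu';\nu')$, so $\dim\Lambda_0=b(\mu;\nu)-b(\mu';\nu')$.

Choose a smooth irreducible open subset $\Lambda\subset\Lambda_0$ of this dimension. Let $\cK'$ be a component of $\cE(\mu';\nu')$ which is not rationally smooth. The set $Y$ of Proposition \ref{bundle} has dimension $b(\mu;\nu)$, so it is open in a component. In the classical topology it is locally the product of $\cK'$ with a manifold, hence it is not rationally smooth.
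\end{proof}

\subsection{Models without the symplectic form}
\label{models}

Let $E$ be the vector space with basis $u$, $e_i$, $f_i$ ($i\geq1$). Put $e_0=f_0=0$ and let $x$ act by
\[xe_i=e_{i-1},\qquad xf_i=f_{i-1},\qquad xu=0.\]
We write
\[E_0=xE=\langle e_i,f_i:i\geq1\rangle,\qquad A_{i,j}=\langle e_1,\ldots,e_i,f_1,\ldots,f_j\rangle,\qquad A_i=A_{i,0}.\]
As $\ker x=\langle e_1,f_1,u\rangle$, a finite-dimensional stable subspace $S\subset E$ satisfies
\begin{equation}
\label{socle}
\dim x^{-1}S/S=3\ \mbox{ if }S\subset E_0,\qquad \dim x^{-1}S/S=2\ \mbox{ otherwise.}
\end{equation}
We make $A_{m,m}$ into a symplectic space, on which $x$ is self-adjoint, by setting $\omega(e_i,f_j)=\delta_{i+j,m+1}$ and $\omega(e_i,e_j)=\omega(f_i,f_j)=0$.

A stable flag of length $n$ is a chain $F_1\subset\ldots\subset F_n$ of stable subspaces with $\dim F_i=i$. Such a flag lies in the finite-dimensional space $\ker x^n$. We define projective varieties
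\begin{align*}
\cY_{a,n}&=\{\mbox{stable flags of length $n$ in $E_0$ with }e_a\in F_n\}&&(a\geq0),\\
\cX_{a,c}&=\{\mbox{stable flags of length $n=a+c+1$ in $E$ with }e_a+u\in F_n\}&&(a\geq1).
\end{align*}

\begin{lemma}
\label{model}
We have $\cE((a);(c))\cong\cY_{a,a+c}$ and $\cE((a,1);(c))\cong\cX_{a,c}$.
\end{lemma}

\begin{proof}
Consider first an exotic pair such that $x$ has two Jordan blocks of size $r$, and no other, on $W^\perp/W$. We claim that every stable subspace $S\subset W^\perp/W$ of dimension $r$ is isotropic. By the theory of elementary divisors, $S=\C[x]x^ig+\C[x]x^jh$ for some vectors $g,h$, with $i+j=r$. Each summand is isotropic, because the powers of $x$ are self-adjoint. The two summands are orthogonal, because $x^r=0$. This proves the claim. For such a pair, $\cE$ is therefore the variety of all stable flags of length $n$ in $W^\perp$ with $v\in F_n$.

Let $m=a+c$. Take $V=A_{m,m}$ and $v=e_a$. Then $W=A_a$ and $W^\perp=A_{m,c}$. So $\lambda=(m)$, $\rho=(c)$, and the type is $((a);(c))$. A flag in $\cY_{a,m}$ satisfies $x^cF_m\subset A_a$, so it lies in $A_{m,c}$. This gives the first isomorphism.

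Now take the orthogonal sum $V=A_{m,m}\oplus\langle u,u^*\rangle$, where $\omega(u,u^*)=1$ and $xu=xu^*=0$, and let $v=e_a+u$. Then
\[W=A_{a-1}\oplus\langle v\rangle,\qquad W^\perp=A_{m,c}\oplus\langle u,\ f_{c+1}-u^*\rangle.\]
Sending $f_{c+1}-u^*$ to $f_{c+1}$ identifies the $\C[x]$-module $W^\perp$ with $A_{m,c+1}\oplus\langle u\rangle\subset E$. We get $\lambda=(m,1)$ and $\rho=(c+1)$, so the type is $((a,1);(c))$. A flag in $\cX_{a,c}$ satisfies $x^{c+1}F_n\subset W\cap E_0=A_{a-1}$, so it lies in $A_{m,c+1}\oplus\langle u\rangle$. This gives the second isomorphism.
\end{proof}

\section{Fibers with a singular component}
\label{singular}

For $d\geq2$, let $\cM_d$ be the variety of $2\times d$ matrices of rank at most $1$. It is the affine cone over $\PP^1\times\PP^{d-1}$, irreducible of dimension $d+1$. The link of its vertex is a circle bundle over $\PP^1\times\PP^{d-1}$ with nonzero Euler class. By the Gysin sequence, this link has second Betti number $1$. So $\cM_d$ is not rationally smooth.

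In view of Corollary \ref{monotone}, the implication (ii)$\Rightarrow$(iii) of Theorem \ref{main} is a consequence of the next proposition.

\begin{proposition}
\label{minimal}
For each bipartition in \textup{(\ref{six})}, some component of $\cE$ has an open subset which is a tower of $\PP^1$-bundles over $\cM_2$, over $\cM_3$ or over $\cM_2\times\C$.
\end{proposition}

In each case it suffices to find a locally closed subset of $\cE$ of this form and of dimension $b(\mu;\nu)$. We treat the bipartitions two at a time.

\subsection{The bipartitions $(\emptyset;(2,1))$ and $((1,1,1);(1))$}

Let $\Pi=\langle p,q\rangle\subset V$ be an isotropic plane and set $xz=\omega(p,z)q-\omega(q,z)p$. This map is self-adjoint, with image $\Pi$ and kernel $\Pi^\perp$. Moreover $x(w^\perp)\subset\langle w\rangle$ for every nonzero $w\in\Pi$.

For $n=3$, take $v=0$. The type is $(\emptyset;(2,1))$ and $b=5$. For $n=4$, take $v\in\Pi^\perp\setminus\Pi$. Then $\lambda=(2,1,1)$ and $\rho=(2,1)$, so the type is $((1,1,1);(1))$ and $b=7$.

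Write $\Pi^\perp\cap v^\perp=\Pi\oplus H$ with $v\in H$. We have $\dim H=2$ for $n=3$ and $\dim H=3$ for $n=4$. Let $F_2$ be the graph of a linear map $\Pi\to H$ of rank at most $1$. These planes form a locally closed subset of the Grassmannian, isomorphic to $\cM_2$ or $\cM_3$ respectively. Such an $F_2$ lies in $\Pi^\perp$ and contains a nonzero vector $w\in\Pi$. Hence it is isotropic, $xF_2=0$, and $xF_2^\perp\subset\langle w\rangle\subset F_2$. All isotropic flags through $F_2$ are therefore stable.

For $n=3$, each of $F_1$ and $F_3$ varies in a projective line, and the total dimension is $3+2=5$. For $n=4$, the space $F_2+\langle v\rangle$ is isotropic of dimension $3$. The Lagrangians $F_4$ containing it form a projective line. With $F_1$ and $F_3$ free, the total dimension is $4+3=7$.

\subsection{The bipartitions $((1,1);(1,1))$ and $((2,2);\emptyset)$}

Let $V$ have basis $g_i,h_i$ ($0\leq i\leq3$), with $xg_i=h_i$ and $xh_i=0$. The $g_i$ and the $h_i$ span two Lagrangian subspaces, and the only nonzero values $\omega(h_i,g_j)$ are
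\[\omega(h_0,g_3)=\omega(h_1,g_2)=1,\qquad\omega(h_3,g_0)=\omega(h_2,g_1)=-1.\]
Then $x$ is self-adjoint and $\lambda=(2,2)$. For $y,\alpha,\gamma\in\C^2$, put
\[g=g_0+y_1g_1+y_2g_2,\qquad k_i=h_i+\alpha_ig+\gamma_ih_3\quad(i=1,2),\]
\[F_1=\langle xg\rangle,\qquad F_3=\langle h_0,k_1,k_2\rangle.\]
The parameters are among the standard affine coordinates of $(F_1,F_3)$ in a product of Grassmannians, so this is a locally closed embedding of $\C^6$. We have $xF_3\subset F_1$. The inclusion $F_1\subset F_3$ holds if and only if $\alpha_1y_1+\alpha_2y_2=\gamma_1y_1+\gamma_2y_2=0$. Also $\omega(h_0,k_i)=0$ and
\[\omega(k_1,k_2)=(\alpha_1y_1+\alpha_2y_2)+(\alpha_1\gamma_2-\alpha_2\gamma_1).\]
Thus $F_3$ is isotropic and contains $F_1$ exactly when
\begin{equation}
\label{rankone}
\mathrm{rank}\begin{pmatrix}\alpha_1&\gamma_1&-y_2\\ \alpha_2&\gamma_2&y_1\end{pmatrix}\leq1.
\end{equation}

Let $v=h_0$. Then $\rho=(2,1)$, the type is $((1,1);(1,1))$ and $b=6$. Impose (\ref{rankone}), let $F_2$ be free, and let $F_4$ be any Lagrangian containing $F_3$. It is stable, because a self-adjoint nilpotent map of the plane $F_3^\perp/F_3$ is zero. We obtain a tower of two $\PP^1$-bundles over $\cM_3$, of dimension $6$.

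Let $v=g_0$. Then $\rho=(2)$, the type is $((2,2);\emptyset)$ and $b=4$. Impose (\ref{rankone}) and $\gamma=0$. Then $v\in F_3^\perp\setminus F_3$ and $xv\in F_3$. Set $F_4=F_3+\langle v\rangle$ and let $F_2$ be free. We obtain a $\PP^1$-bundle over $\cM_2$, of dimension $4$.

\subsection{The bipartitions $((1,1);(3))$ and $((2,1);(2))$}

We use Lemma \ref{model}. In $\cX_{1,3}$ we have $v=e_1+u$ and $b=5$. Put
\[F_2=\langle e_1+\alpha_1u,\ f_1+\alpha_2u\rangle,\qquad F_3=F_2+\langle u+y_1e_2+y_2f_2\rangle.\]
This is a locally closed embedding of $\C^4$. We have $xF_2=0$, and $xF_3\subset F_2$ if and only if $\alpha_1y_1+\alpha_2y_2=0$. This equation defines a copy of $\cM_2$. On it, the space $F_5=x^{-1}F_3$ has dimension $5$ by (\ref{socle}), and it contains $v$ since $xv=0$. With $F_1$ and $F_4$ free, the total dimension is $5$.

In $\cX_{2,2}$ we have $v=e_2+u$ and $b=4$. For $(p,q,y,z,r)\in\C^5$, put $e'_i=e_i+pf_i$, and let $F_i$ be the span of the first $i$ vectors of the list
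\[e'_1,\qquad f_1+qe'_2,\qquad u+y(f_2+qe'_3)+ze'_2,\qquad e'_2,\qquad f_2+re'_3.\]
This flag is stable. The parameters are read off successively as affine coordinates of the lines $F_i/F_{i-1}$, so we have a locally closed embedding of $\C^5$. Modulo $F_4$,
\[v=u+e'_2-pf_2\equiv-(y+p)f_2-yq\,e'_3.\]
Hence $v\in F_5$ if and only if $yq=r(y+p)$. This equation defines a copy of $\cM_2\times\C$, of dimension $4$. Proposition \ref{minimal} is proved.

\section{Fibers with only smooth components}
\label{smooth}

We now go through the five cases of Theorem \ref{main}\,(iv).

\subsection{Case 1)}

This case is due to Saunders and Wilbert \cite{SW}. For completeness we include a short argument, which uses the $\PP^1$-bundles of \cite{CK}. In this subsection preimages are taken in $E_0$, where $x$ is surjective with a kernel of dimension $2$.

We show by induction on $a$ that $\cY_{a,n}$ is a finite union of closed subvarieties which are towers of $\PP^1$-bundles. We may assume $a\leq n$, since $\cY_{a,n}$ is empty otherwise. The subset $\{F_a=A_a\}$ is such a tower, and for $a=0$ it is the whole variety. Let $a\geq1$. If $F_n$ is a cyclic $\C[x]$-module, then $F_a=A_a$. Otherwise, let $F_{i+1}$ be the first term which is not cyclic. Then $F_{i+1}=F_i+\ker x$, so $F_{i+1}=x^{-1}F_{i-1}$. The closed subset defined by this last equation is a $\PP^1$-bundle over $\cY_{a-1,n-2}$, through the map
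\[F\mapsto(F_1,\ldots,F_{i-1},xF_{i+2},\ldots,xF_n).\]
The induction hypothesis applies to the base.

\subsection{Cases 2) and 3)}

We need the smoothness of the odd symplectic flag varieties (see \cite{Mihai}).

\begin{lemma}
\label{odd}
Let $N$ carry an alternating form whose radical has dimension at most $1$. Then the variety of chains of isotropic subspaces of $N$ of prescribed dimensions is smooth.
\end{lemma}

\begin{proof}
It is a flag bundle over the variety of isotropic subspaces $S$ of the largest prescribed dimension. The latter is the zero locus of a section of $\bigwedge^2S^*$ on a Grassmannian. At a zero $S$, the derivative of the section has image $S^*\wedge I$, where $I$ is the image of the map $N\to S^*$ given by the form. Since $I$ has codimension at most $1$, the derivative is surjective.
\end{proof}

\begin{proposition}
\label{hooks}
The components of $\cE((a);(1^k))$ and of $\cE((a,1^k);\emptyset)$ are smooth.
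\end{proposition}

\begin{proof}
We take $v=e_a$ in one of the following orthogonal sums, where $x$ vanishes on the symplectic space $R$:
\[
\begin{array}{llll}
V=A_{a+1,a+1}\oplus R, & \dim R=2k-2, & C=A_{a+1}, & N=\langle f_1\rangle\oplus R;\\[1mm]
V=A_{a,a}\oplus R, & \dim R=2k, & C=A_a, & N=R.
\end{array}
\]
In both cases $W=A_a$ and $\rho=(1^k)$, so the types are $((a);(1^k))$ and $((a,1^k);\emptyset)$ respectively. In both cases $W^\perp=C\oplus N$, $xW^\perp\subset W$, $xN=0$, and the radical of $N$ has dimension at most $1$.

Let $F\in\cE$. For $1\leq j\leq a$, let $m_j$ be the least index such that $W_j\subset F_{m_j}$. Then $m_1<\ldots<m_a$, and
\[xF_{m_j}\subset F_{m_j-1}\cap W=W_{j-1}.\]
It follows that $W_j\subset F_{m_j}\subset W_j\oplus N$. In other words,
\begin{equation}
\label{hookflag}
F_{m_j}=W_j\oplus N_j\qquad(1\leq j\leq a)
\end{equation}
for a chain $N_1\subset\ldots\subset N_a$ of isotropic subspaces of $N$, with $\dim N_j=m_j-j$.

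Conversely, any such chain gives isotropic subspaces (\ref{hookflag}), because $N\subset W^\perp$. Every isotropic flag through them lies in $\cE$. Indeed, put $m_0=0$. For $m_{j-1}\leq i\leq m_j$ we have $xF_i\subset W_{j-1}\subset F_i$. For $i\geq m_a$ we have $W\subset F_i\subset W^\perp$, hence $xF_i\subset W\subset F_i$.

So, for fixed $(m_1,\ldots,m_a)$, the flags satisfying (\ref{hookflag}) form a closed subvariety of $\cE$. It is a bundle over the variety of chains $(N_j)$, whose fiber is a product of ordinary and symplectic flag varieties. By Lemma \ref{odd} it is smooth. These subvarieties cover $\cE$.
\end{proof}

\subsection{Case 4)}
\label{casefour}

Let $\cK$ be a component of $\cX_{a,c}$ and let $n=a+c+1$. Denote by $\cK^+\subset\cX_{a,c+1}$ the set of flags whose first $n$ terms form a point of $\cK$. As $v=e_a+u\in F_n$, we have $F_n\not\subset E_0$. So $\cK^+$ is a $\PP^1$-bundle over $\cK$ by (\ref{socle}). It has dimension $c+3$, hence it is a component of $\cX_{a,c+1}$.

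Note also that $\cX_{a,0}\cong\cE((a,1);\emptyset)$ has $a$ components by (C), and they are smooth by Proposition \ref{hooks}.

\begin{proposition}
\label{four}
The components of $\cX_{a,1}\cong\cE((a,1);(1))$ are smooth.
\end{proposition}

\begin{proof}
Here $n=a+2$. By (C), there are $a(a+2)$ components, of dimension $3$. Arguing by induction on $a\geq1$, we exhibit this many distinct smooth irreducible closed threefolds in $\cX_{a,1}$. Put $B=\langle e_1,f_1\rangle$ and $P=\langle f_1,u\rangle$. For $a\geq2$, both $E/A_1$ and $E/B$ are isomorphic to $E$ as $\C[x]$-modules, with $v$ corresponding to $e_{a-1}+u$. The families I and II below are absent when $a=1$.

\smallskip

I. The subset $\{F_1=A_1\}$ is isomorphic to $\cX_{a-1,1}$. By induction, it supplies $a^2-1$ smooth threefolds.

II. The subset $\{F_2=B\}$ is isomorphic to $\PP^1\times\cX_{a-1,0}$. It supplies $a-1$ smooth threefolds.

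III. For $2\leq q\leq a+1$, consider the flags with
\[F_i=A_{i-1}\oplus\ell\quad(1<i<q),\qquad F_i=A_{i-2}\oplus P\quad(q<i\leq n),\]
where $\ell\subset P$ is a line and $F_1,F_q$ are free. For $q=2$ this is the flag variety of $\ker x$. For $q>2$ it is a $(\PP^1\times\PP^1)$-bundle over $\PP(P)$. We get $a$ smooth threefolds. They are distinct, since $q$ is the last index at which the flag is not constant.

IV. The variety $\cX_{a,0}$ contains the flag $F_i=A_{i-1}\oplus\langle u\rangle$. So it has a component $\cK$ whose general point satisfies $F_1\not\subset E_0$. We take the smooth threefold $\cK^+$.

V. If $a=1$, consider the flags with $F_1\subset B$, with $F_1+\langle v\rangle\subset F_3\subset x^{-1}F_1$, and with $F_2$ free. They form a tower of three $\PP^1$-bundles.

If $a\geq2$, put $w=x^{a-2}v$, and let $\Sigma$ be the variety of triples $(F_1,F_3,F_4)$ with
\[xF_3\subset F_1\subset B\subset F_3\subset F_4\subset\ker x^2,\qquad w\in F_4.\]
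The term $F_3$ is a point of the projective plane $\PP(\ker x^2/B)$. Choosing $F_1$ amounts to blowing up the point $[u]$ of this plane, and choosing $F_4$ amounts to blowing up $[w]$. These points are distinct, as $w$ equals $e_2+u$ or $e_2$. So $\Sigma$ is a smooth irreducible surface. On $\Sigma$ we have $F_4\cap W=W_2$, because $W\cap\ker x^2=W_2=\langle e_1,w\rangle$. We complete the flag by $F_i=F_4+W_{i-2}$ for $4<i\leq n$, and let $F_2$ be free. This gives a $\PP^1$-bundle over $\Sigma$.

\smallskip

The five families have no member in common. In I the line $F_1$ is constant. In II and V it runs over $\PP(B)$, and $F_2$ is constant in II but not in V. In III and IV the general $F_1$ is not contained in $E_0$, and $F_n$ is constant in III but not in IV. The total number of threefolds is $(a^2-1)+(a-1)+a+1+1=a(a+2)$.
\end{proof}

\begin{remark}
For $a\geq2$, the component V has Poincar\'e polynomial $(1+t^2)(1+3t^2+t^4)$. Some of its roots are not roots of unity. So this smooth component is not an iterated bundle of homogeneous spaces, in contrast with the one-row case.
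\end{remark}

\subsection{Case 5)}

By (C), the variety $\cX_{1,2}\cong\cE((1,1);(2))$ has six components, of dimension $4$. Three of them are of the form $\cK^+$, for $\cK$ a component of $\cX_{1,1}$. They are smooth by Proposition \ref{four}, and all their points satisfy $v\in F_3$. With $B=\langle e_1,f_1\rangle$ and $v=e_1+u$, consider also the following closed subsets of $\cX_{1,2}$.

\begin{itemize}
\item[a)] $F_1\subset F_2$ is a stable flag in $E_0$, $\ F_2+\langle v\rangle\subset F_4\subset x^{-1}F_2$, and $F_3$ is free.
\item[b)] $F_1\subset B$, $\ F_4=x^{-1}F_1$, and $F_2,F_3$ are free.
\item[c)] For some line $\ell\subset B$, we have $F_4=x^{-1}\ell$ and $\ell\subset F_2\subset\ker x$, and $F_1,F_3$ are free.
\end{itemize}

In c), the line $\ell=xF_4$ is determined by the flag. By (\ref{socle}), the sets a) and c) are towers of four $\PP^1$-bundles, and b) is a bundle over $\PP^1$ whose fiber is the flag variety of $\C^3$. So all three are smooth and irreducible of dimension $4$. At a general point, the least $i$ with $F_i\not\subset E_0$ is $3$, $2$ and $1$ respectively, and $v\notin F_3$. Hence they are the three remaining components. This ends the proof of Theorem \ref{main}.

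\section{A component which is an iterated bundle}
\label{bundles}

We prove Theorem \ref{existence} by induction on $n$, the case $n=0$ being trivial. Let $(v,x)$ be the normal form of type $(\mu;\nu)$. Let $m=\lambda_1$, and let $r$ be the number of parts of $\lambda$ equal to $m$. Then $\mu_1=\ldots=\mu_r$ and $\nu_1=\ldots=\nu_r$.

Write $V=V_1\oplus V_2$, where $V_1$ is the sum of the first $r$ Jordan blocks of $U$ and of their duals. There is a symplectic space $(H,\beta)$ of dimension $2r$ such that
\[V_1=H\otimes\C[t]/(t^m),\qquad\omega(ht^i,h't^j)=\beta(h,h')\,\delta_{i+j,m-1},\]
and $x$ acts on $V_1$ as multiplication by $t$. We have $U\cap V_1=L_0\otimes\C[t]/(t^m)$ for a Lagrangian $L_0\subset H$. Moreover $v=gt^{\nu_1}+v_2$, with $0\neq g\in L_0$ and $v_2\in V_2$. The group $Sp(H)$ acts on $V$, trivially on $V_2$, and it preserves $\omega$ and commutes with $x$. There are two cases.

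\smallskip

(1) Suppose $\mu_r>\mu_{r+1}$. Let $\Lambda$ be the variety of flags $F_1\subset\ldots\subset F_r=Lt^{m-1}$, where $L\subset H$ is a Lagrangian containing $g$. It is a flag bundle over the Lagrangian Grassmannian of $g^\perp/\langle g\rangle$, and $\dim\Lambda=r(r-1)$. For $L=L_0$, the space $F_r=\langle u_{1,1},\ldots,u_{r,1}\rangle$ is isotropic and orthogonal to $v$. The pair induced on $F_r^\perp/F_r$ is then the normal form of type $(\mu';\nu')=(\mu-(1^r);\nu)$. The stabilizer of $g$ in $Sp(H)$ fixes $(v,x)$ and permutes the Lagrangians $L$ transitively. So the same holds at every point of $\Lambda$. Finally,
\[b(\mu;\nu)-b(\mu';\nu')=\sum_{i=1}^r(2i-2)=\dim\Lambda.\]

\smallskip

(2) Suppose $\mu_r=\mu_{r+1}$. Then $\nu_r>\nu_{r+1}$ and $\rho_1=\ldots=\rho_r=m$. By (B), the pair $(v_2,x)$ on $V$ also has type $(\mu;\nu)$, so we may replace $v$ by $v_2$. Let $\Lambda$ be the variety of flags $F_1\subset\ldots\subset F_r=Lt^{m-1}$, where $L\subset H$ is any Lagrangian. It is the flag variety of $Sp(H)$, and $\dim\Lambda=r^2$. Each $F_r$ is isotropic and orthogonal to $v$. Passing to $F_r^\perp/F_r$ replaces $V_1$ by a sum of $2r$ Jordan blocks of size $m-1$, and changes neither $V_2$ nor $v$. So the first $r$ parts of $\lambda$ and of $\rho$ drop by one, and the induced type is $(\mu';\nu')=(\mu;\nu-(1^r))$. Finally,
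\[b(\mu;\nu)-b(\mu';\nu')=\sum_{i=1}^r(2i-1)=\dim\Lambda.\]

\smallskip

In both cases the flags in $\Lambda$ lie in $\ker x$, so Proposition \ref{bundle} applies. By induction, $\cE(\mu';\nu')$ has a component $\cK'$ which is an iterated bundle of homogeneous spaces. We obtain an irreducible bundle $Y\to\Lambda$ with fiber $\cK'$, of dimension $b(\mu;\nu)$. Since $\Lambda$ is projective, $Y$ is closed in $\cE$. Thus $Y$ is a component of the required kind, and Theorem \ref{existence} is proved.

\section*{Index of notation}

\begin{tabbing}
\ \ \= \S\ref{intro}\qquad\ \ \= $V$, $\omega$, $(v,x)$, $\cE_{v,x}$,\\[1mm]
\> \ref{type} \> $(\mu;\nu)$, $\lambda$, $\rho$, $W$, $W_j$, $\cE(\mu;\nu)$,\\[1mm]
\> \ref{components} \> $b(\mu;\nu)$,\\[1mm]
\> \ref{models} \> $E$, $E_0$, $e_i$, $f_i$, $u$, $A_{i,j}$, $A_i$, $\cY_{a,n}$, $\cX_{a,c}$,\\[1mm]
\> \ref{singular} \> $\cM_d$,\\[1mm]
\> \ref{casefour} \> $\cK^+$.
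\end{tabbing}

\end{document}
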